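# Large ill-prepared data and the sharp convergence rate in the large-capillarity limit of the incompressible Navier–Stokes–Korteweg equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional inhomogeneous incompressible Navier–Stokes–Korteweg equations in a slab, near a linear density profile, with capillarity number $\kappa^2$. Jiang, Li and Wang treated small, well-prepared data and obtained the limit $\kappa\to\infty$ by compactness. We remove both restrictions: strong solutions are global for all data of size at most $c\kappa^\theta$, for any $\theta<1/6$. For bounded data they converge, globally in time, at the rate $\kappa^{-1/3}$. For every fixed ill-prepared datum this rate is sharp, the wave energy is dissipated in an initial layer of length $\kappa^{-2/3}$, and the $H^2$ norm of the velocity reaches size $\kappa^{2/3}$. For well-prepared data of any size we obtain bounds uniform in $\kappa$.

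## 1. Introduction

Let $\Omega=\mathbb R^2\times(0,\ell)$, $\mu>0$ and, as in [1], $\bar\rho=1+x_3$. With $\rho=\bar\rho+\kappa^{-1}\sigma$, the equations with Navier boundary conditions are

$$
\begin{cases}
\sigma_t+u\cdot\nabla\sigma+\kappa u_3=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla\beta=\mu\Delta u-\Delta\sigma\,(\kappa e_3+\nabla\sigma),\\
\operatorname{div}u=0,\qquad (u_3,\partial_3u_h)|_{\partial\Omega}=0.
\end{cases}\tag{1.1}
$$

The subscript $h$ denotes horizontal components, $|D_h|=(-\Delta_h)^{1/2}$, and the superscript $0$ denotes initial values. We write $\|\cdot\|$ and $\|\cdot\|_j$ for the norms of $L^2(\Omega)$ and $H^j(\Omega)$, and $L^pB$ for $L^p(0,T;B)$. In the theorems, $T=\infty$.

For $0\le j\le3$, let $\mathcal H^j$ consist of the divergence-free fields in $H^j$ with $u_3|_{\partial\Omega}=0$ and, if $j\ge2$, $\partial_3u_h|_{\partial\Omega}=0$. Let
$$\Sigma=\{\sigma\in H^3:\ \sigma=\partial_3^2\sigma=0\text{ on }\partial\Omega\}.$$
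A *strong solution* on $[0,T]$ satisfies $\inf\rho>0$ and
$$\sigma\in C([0,T];\Sigma),\qquad u\in C([0,T];\mathcal H^2)\cap L^2H^3,\qquad u_t\in L^2H^1.$$
It is *global* if this holds for every finite $T$.

Let $\Pi$ be the $L^2$-orthogonal projection onto the fields $(b_h,0)$ with $\operatorname{div}_hb_h=0$. Put
$$U=(u,\nabla\sigma),\quad g=(u_3,\nabla_h\sigma),\quad v=\Pi u,\quad w=u-v,\quad W=(w,\nabla\sigma).$$
We call $W$ the wave part, and $\mathcal W=\frac12\int(\bar\rho|w|^2+|\nabla\sigma|^2)$ its energy. The limit system is
$$
\bar\rho(\bar v_t+\bar v\cdot\nabla\bar v)+(\nabla_h\pi,0)=\mu\Delta\bar v,\qquad \bar v=\Pi\bar v,\qquad \partial_3\bar v|_{\partial\Omega}=0.\tag{1.2}
$$

### Previous results

To my knowledge, the best previous result on this limit is that of Jiang, Li and Wang [1, Theorems 2.1 and 2.2]. For $\kappa\ge1$ they assume that
$$M_1:=\|U^0\|_2+\kappa\|\nabla g^0\|$$
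is below a small constant. Thus the data are small and well prepared. They obtain global solutions with bounds uniform in $\kappa$. They also obtain weak and locally strong convergence to (1.2) on bounded time intervals, without a rate. Their work builds on the small-data theorem of Jiang, Zhang and Zhang [2] in a horizontally periodic slab.

The statement in [1] also requires $\partial_3\sigma^0=-\kappa$ on $\partial\Omega$. On the infinite slab no $H^3$ function satisfies this, since the trace belongs to $L^2(\partial\Omega)$. We do not use this condition, and we compare our results with those of [1] with the condition deleted.

For the related constant-density model, small-data theorems are in [3, 4]. Large-data theorems with a large parameter are known for other systems, including two-dimensional non-resistive MHD [5], the diffusive Boussinesq system [6], and the compressible Korteweg system [7]. They do not cover (1.1).

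### New results

Define
$$
\begin{aligned}
Y&=\|(U,\nabla_hU)\|_{L^\infty L^2}+\|(\nabla u,\nabla\nabla_hu)\|_{L^2L^2},& S&=\|\nabla_h\Delta\sigma\|_{L^2L^2},\\
X&=\|U\|_{L^\infty H^2}+\|\nabla u\|_{L^2H^2},& Z&=\|\nabla g\|_{L^2L^2}.
\end{aligned}
$$

**Theorem 1 (large ill-prepared data).** Let $0<\theta<1/6$. There are $c,C>0$, depending only on $\mu,\ell,\theta$, with the following property. If $\kappa\ge1$ and $(\sigma^0,u^0)\in\Sigma\times\mathcal H^2$ satisfies
$$M:=\|U^0\|+\|\nabla_hU^0\|+\kappa^{-2/3}\|U^0\|_2\le c\kappa^\theta,$$
then (1.1) has a unique global strong solution, and
$$Y+S+\kappa^{1/3}Z+\kappa^{-2/3}X\le CM.\tag{1.3}$$

In particular, every datum in $\Sigma\times\mathcal H^2$ gives a global solution once $\kappa$ exceeds a polynomial in its norm.

**Theorem 2 (the limit and its sharp rate).** Let $(\sigma^0_\kappa,u^0_\kappa)\in\Sigma\times\mathcal H^2$ satisfy $\|U^0_\kappa\|_2\le M_0$, with $M_0$ arbitrary. Assume $\Pi u_\kappa^0\to\bar v^0$ in $L^2$ as $\kappa\to\infty$.

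**(a)** System (1.2) with datum $\bar v^0$ has a unique global solution with $\bar v\in L^\infty H^1$, $\nabla\bar v\in L^2H^1$ and $\bar v_t\in L^2L^2$. For large $\kappa$, with $C=C(\mu,\ell,M_0)$,
$$
\|v-\bar v\|_{L^\infty L^2}+\big\|\big(\nabla(v-\bar v),\nabla_h(u-\bar v),\nabla_h\nabla\sigma\big)\big\|_{L^2L^2}
\le C\big(\kappa^{-1/3}+\|\Pi u^0_\kappa-\bar v^0\|\big).
$$

**(b)** Suppose also that $W^0_\kappa\to W^0$ in $L^2$, and let $\mathcal W^0$ be the energy of $W^0$. Then
$$
\lim_{A\to\infty}\limsup_{\kappa\to\infty}\left[\sup_{t\ge A\kappa^{-2/3}}\|(u-\bar v,\nabla\sigma)(t)\|+\Big|\mu\int_0^{A\kappa^{-2/3}}\|\nabla w\|^2dt-\mathcal W^0\Big|\right]=0.
$$

**(c)** If moreover $W^0\ne0$, there is $c_0>0$ such that, for all large $\kappa$,
$$\|\nabla_h(u-\bar v)\|_{L^2L^2}\ge c_0\kappa^{-1/3},\qquad \|u\|_{L^\infty H^j}\ge c_0\kappa^{j/3}\quad(j=1,2),$$
and $\mathcal W(t)\ge\mathcal W^0/2$ for $t\le c_0\kappa^{-2/3}$.

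Thus the uniform bounds of [1] fail for ill-prepared data, however small. For well-prepared data they hold without smallness.

**Theorem 3 (large well-prepared data).** If $c$ in Theorem 1 is small enough, the solution also satisfies
$$
X+\|U_t\|_{L^\infty L^2\cap L^2H^1}+\kappa\|g\|_{L^\infty H^1\cap L^2H^2}\le CM_1e^{CM_1^8}.
$$

The substitution $(\sigma,u)(t)=\kappa(\tilde\sigma,\tilde u)(\kappa t)$ replaces $(\kappa,\mu)$ by $(1,\mu/\kappa)$. Hence Theorems 1 and 3 also give small-data results for each $\kappa<1$. We do not claim that the exponent $1/6$ is optimal.

### Method

The waves travel horizontally with the height-dependent speed $\kappa/\sqrt{\bar\rho}$. They therefore develop vertical oscillations, which viscosity removes quickly. This is the phase-mixing mechanism of Heyvaerts and Priest [8]; see [9, 10] for mathematical results in MHD. We quantify it by a multiplier inequality (Lemma 5), and pass to the evolution by a time cutoff and Plancherel's theorem, as in [11].

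The horizontal enstrophy cancellation in Section 5 is familiar from [12]. The weight in Lemma 7 is a closed form of the repeated use of the transport equation in [1, 4].

## 2. Preliminaries

Throughout,
$$\varepsilon=\kappa^{-1/3}\le1,\qquad q=\Delta\sigma,\qquad a=-\Delta u.$$
Constants in $\lesssim$ depend only on $\mu,\ell,\theta$, except in Section 6. Repeated indices are summed.

Extend $u_h$ evenly, and $u_3,\sigma$ oddly, to $2\ell$-periodic functions of $x_3$. This preserves the regularity of $\Sigma$ and $\mathcal H^j$. Plancherel's theorem then gives the following facts.

- The operator $-\Delta$ is nonnegative and self-adjoint on $\mathcal H^0$, and its power $j/2$ has domain $\mathcal H^j$.
- For $\sigma\in\Sigma$ we have $q\in H^1_0$, $\|\sigma\|_3\simeq\|\nabla q\|$ and $\|\nabla_h\sigma\|_2\simeq\|\nabla_hq\|$.
- For $u\in\mathcal H^3$ we have $a\in\mathcal H^1$, $\|\nabla^2u\|=\|a\|$ and $\|\nabla^3u\|=\|\nabla a\|$.

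If $\Phi\in H^1$, $\Phi_3|_{\partial\Omega}=0$ and $b\in\mathcal H^1$, then
$$\int\operatorname{curl}\Phi\cdot\operatorname{curl}b=\int\nabla\Phi:\nabla b,\tag{2.1}$$
and this equals $-\int\Phi\cdot\Delta b$ when $b\in\mathcal H^2$. Consequently, for a bounded Lipschitz weight $m(t,x)$,
$$
\int\nabla(mu_t):\nabla a=\frac12\frac d{dt}\int m|a|^2-\frac12\int m_t|a|^2+\int\partial_jm\,(u_t\cdot\partial_ja-\partial_ju_t\cdot a).\tag{2.2}
$$
At the regularity of strong solutions, (2.2) follows by mollifying $u$ in time.

The projection $\Pi$ is a horizontal Fourier multiplier, so it commutes with derivatives and with multiplication by $\bar\rho$. We have $w_3=u_3$ and $\hat w_h=i\xi|\xi|^{-2}\partial_3\hat u_3$. In particular $w_h$ has zero vertical mean, and
$$\|\nabla_hw\|=\|\nabla u_3\|,\qquad \|\nabla_hW\|=\|\nabla g\|,\qquad \|w\|\lesssim\|\nabla w\|.\tag{2.3}$$
Also $g\in H^1_0$, and $|\nabla g|\lesssim|\nabla_hU|$ pointwise because $\partial_3u_3=-\operatorname{div}_hu_h$.

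We use the standard inequalities
$$\|\phi\|_{L^\infty}\lesssim\|\phi\|_1^{1/2}\|\phi\|_2^{1/2},\qquad \|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^3}\lesssim\|\phi\|^{1/4}\|\phi\|_2^{3/4}.\tag{2.4}$$
For fixed $0<\alpha\le1/2$ we also have
$$
\begin{aligned}
\|\phi\psi\|&\lesssim\big\||D_h|^{1-\alpha}\phi\big\|\,\big\||D_h|^{2\alpha}\psi\big\|^{1/2}\|\psi\|_1^{1/2}\\
&\lesssim\|\phi\|^\alpha\|\nabla_h\phi\|^{1-\alpha}\|\psi\|^{1/2-\alpha}\|\psi\|_1^{1/2+\alpha}.
\end{aligned}\tag{2.5}
$$
To see this, apply Hölder's inequality on each horizontal plane, with $\dot H^{1-\alpha}(\mathbb R^2)\subset L^{2/\alpha}$ and $\dot H^\alpha(\mathbb R^2)\subset L^{2/(1-\alpha)}$. Then use $\sup_{x_3}|\hat\psi|^2\lesssim\|\hat\psi\|_{L^2(0,\ell)}\|\hat\psi\|_{H^1(0,\ell)}$.

Testing (1.1) with $-q$ and $u$ gives
$$\frac12\frac d{dt}\int(\rho|u|^2+|\nabla\sigma|^2)+\mu\|\nabla u\|^2=0.\tag{2.6}$$
Fix $\eta_0\in(0,1]$ so small that $\|U\|_2\le\eta_0\kappa$ implies
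$$\tfrac12\le\rho\le\ell+2,\qquad |\nabla\rho|\le2,\qquad \partial_3\rho\ge\tfrac12.\tag{2.7}$$

**Lemma 4.** Data in $\Sigma\times\mathcal H^2$ with $\rho^0\ge1/2$ generate a unique local strong solution. Its lifespan is bounded below in terms of $\kappa,\mu,\ell$ and an upper bound for $\|U^0\|_2$.

The proof is in Section 8.

## 3. The phase-mixing estimate

For $k\ge0$ and functions of $z\in(0,\ell)$, set
$$
b_m(\zeta,\psi)=\int_0^\ell m(\zeta'\bar\psi'+k^2\zeta\bar\psi)\,dz,\qquad |\zeta|_1^2=b_1(\zeta,\zeta),\qquad |\zeta|_2=\|\zeta''-k^2\zeta\|_{L^2}.
$$
For $\zeta\in H^2\cap H^1_0$ we have $|\zeta|_2^2=\int(|\zeta''|^2+2k^2|\zeta'|^2+k^4|\zeta|^2)$.

**Lemma 5.** Let $z_0\in\mathbb R$ and $\zeta\in H^2\cap H^1_0(0,\ell)$. If $|b_{z-z_0}(\zeta,\psi)|\le r|\psi|_1$ for all $\psi\in H^1_0$, then
$$|\zeta|_1^2\le200\,r\,|\zeta|_2.$$

*Proof.* It suffices to treat real $\zeta\neq0$, with constant $100$. Put
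$$A=|\zeta|_1,\qquad B=|\zeta|_2,\qquad e=\zeta'^2+k^2\zeta^2,\qquad y=z-z_0.$$
Both $\zeta$ and $\zeta'$ vanish somewhere, so $\sup e\le2AB$. Hence $A\le2\ell B$. Also $kA\le B$. Thus $\delta=A/(40B)$ satisfies
$$k\delta\le1,\qquad \delta\le\ell/20,\qquad \delta\sup e\le A^2/20.$$

Suppose $z_0\le2\delta$. Then $y\ge\delta$ on $(3\delta,\ell)$ and $y\ge-2\delta$ on $(0,3\delta)$. Taking $\psi=\zeta$ gives
$$rA\ge\int ye\ge\delta A^2-3\delta\int_0^{3\delta}e\ge\tfrac12\delta A^2,$$
so $A^2\le80rB$. The case $z_0\ge\ell-2\delta$ is symmetric.

Now suppose $2\delta<z_0<\ell-2\delta$. Let $m=\min\{1,z/\delta,(\ell-z)/\delta\}$ and $\psi=m\zeta'\in H^1_0$. Since $ym'\le0$, integration by parts gives
$$-2b_y(\zeta,m\zeta')=\int me+\int|ym'|(\zeta'^2-k^2\zeta^2).$$
On $(0,\delta)$, the weight $|ym'|$ varies by a factor of at most $2$, and
$$k^2\int_0^\delta\zeta^2\le\tfrac12\int_0^\delta\zeta'^2.$$
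The same holds on $(\ell-\delta,\ell)$. The integral containing $|ym'|$ is therefore nonnegative, and
$$\tfrac9{10}A^2\le\int me\le2r|m\zeta'|_1\le2r(B+A/\delta)=82rB.\qquad\square$$

We write $\mathsf T\psi=(\nabla_h\partial_3\psi,-\Delta_h\psi)$. This field belongs to $\mathcal H^0$ when $\psi\in H^2\cap H^1_0(\Omega)$.

**Proposition 6.** Let $(\sigma,u)$ have the regularity of a strong solution on $[0,T]$, and satisfy
$$\sigma_t+\kappa u_3=f,\qquad \bar\rho u_t+\nabla p+\kappa qe_3=G.$$
Then, uniformly in $T$,
$$Z+\big\||D_h|^{1/2}w\big\|_{L^2L^2}\lesssim\varepsilon Y+\varepsilon^2\|(G,\nabla f)\|_{L^2L^2}.\tag{3.1}$$

*Proof.* Testing with $\mathsf T\psi$, for $\psi\in C_c^\infty(\Omega)$, eliminates the pressure:
$$\int\bar\rho\nabla\partial_tu_3\cdot\nabla\psi+\kappa\int\nabla\sigma\cdot\nabla\Delta_h\psi=\int G\cdot\mathsf T\psi.$$
Let $\chi(t)=\min\{1,t/\varepsilon^2,(T-t)/\varepsilon^2\}$ on $[0,T]$, extended by zero. Then $(\chi\sigma,\chi u)$ solves the same system for $t\in\mathbb R$, with sources
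$$\tilde f=\chi f+\chi'\sigma,\qquad \tilde G=\chi G+\chi'\bar\rho u.$$
Take the unitary Fourier transform $\mathcal F$ in $(t,x_h)$, with dual variables $(\tau,\xi)$. For $k=|\xi|>0$, put
$$\zeta=\mathcal F(\chi u_3),\quad s=k\mathcal F(\chi\sigma),\quad \lambda=\frac\tau{\kappa k},\quad r=\kappa^{-1}\big(\|\mathcal F\tilde G\|_{L^2(0,\ell)}+|\mathcal F\tilde f|_1\big).$$
Since $\|\chi'\|_{L^2}\lesssim\varepsilon^{-1}$,
$$\|r\|_{L^2_{\tau,\xi}}\lesssim\varepsilon^3\|(G,\nabla f)\|_{L^2L^2}+\varepsilon^2Y.\tag{3.2}$$
For almost every $(\tau,\xi)$ and all $\psi\in H^1_0(0,\ell)$, the equations give
$$|i\lambda s+\zeta|_1\le r,\qquad |i\lambda b_{\bar\rho}(\zeta,\psi)-b_1(s,\psi)|\le r|\psi|_1.\tag{3.3}$$
Using the first inequality, and the second with $\psi=s$ and $\psi=\zeta$, we get
$$\big||\lambda||s|_1-|\zeta|_1\big|\le r,\qquad |s|_1\le(1+\ell)|\lambda||\zeta|_1+r,\qquad |\lambda||\zeta|_1\le|s|_1+r.$$

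If $|\lambda|\ge2$ or $(1+\ell)|\lambda|\le1/2$, these imply $|s|_1+|\zeta|_1\le4r$. In the remaining range, $|s|_1\lesssim|\zeta|_1+r$, and eliminating $s$ from (3.3) gives
$$|b_{\bar\rho-\lambda^{-2}}(\zeta,\psi)|\lesssim r|\psi|_1.$$
Lemma 5 then applies with $z_0=\lambda^{-2}-1$. Since $|\zeta|_1\lesssim|\zeta|_2$, in all cases
$$|\zeta|_1^2\lesssim r|\zeta|_2,\qquad |s|_1\lesssim|\zeta|_1+r.$$

By incompressibility, $|\zeta|_1=k\|\mathcal F(\chi w)\|_{L^2(0,\ell)}$ and $|\zeta|_2\lesssim k\|\mathcal F(\chi\nabla u)\|_{L^2(0,\ell)}$. Hence also
$$k\|\mathcal F(\chi w)\|_{L^2(0,\ell)}^2\lesssim r\|\mathcal F(\chi\nabla u)\|_{L^2(0,\ell)}.$$
Integrate in $(\tau,\xi)$ and use $\|(\Delta u_3,\nabla u)\|_{L^2L^2}\lesssim Y$:
$$\big\|\chi(\nabla g,|D_h|^{1/2}w)\big\|_{L^2L^2}\lesssim(Y\|r\|_{L^2})^{1/2}+\|r\|_{L^2}\lesssim\varepsilon Y+\varepsilon^{-1}\|r\|_{L^2}.$$
The subset of $[0,T]$ where $\chi\ne1$ has measure at most $2\varepsilon^2$, so it contributes $O(\varepsilon Y)$. Now (3.2) proves (3.1). $\square$

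## 4. The highest derivatives of the density

**Lemma 7.** Consider a strong solution with $\|U\|_2\le\eta_0\kappa$, and put $n=\partial_3\rho=1+\kappa^{-1}\partial_3\sigma$. Then
$$\left|\frac12\frac d{dt}\big(\|\nabla_hq\|^2+\|n^{-3}\partial_3q\|^2\big)-\kappa\int\nabla q\cdot\nabla a_3\right|\lesssim\Theta,$$
where
$$
\begin{aligned}
\Theta={}&\|\nabla_hq\|\Big(\|\nabla\sigma\|_{L^\infty}\|\nabla^3u\|+\|\sigma\|_3\big(\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_{L^3}\big)\Big)\\
&+\|\sigma\|_3\|\nabla_h\sigma\|_{L^\infty}\|\nabla^3u\|.
\end{aligned}
$$

*Proof.* Let $D_t=\partial_t+u\cdot\nabla$. Differentiating the transport equation gives
$$D_t\partial_lq=\kappa\partial_la_3+G_l,\qquad G_l=\partial_l(a\cdot\nabla\sigma-2\partial_ju\cdot\nabla\partial_j\sigma)-\partial_lu\cdot\nabla q.$$
The right-hand side is in $L^2L^2$, and $u\in L^2W^{1,\infty}$. The energy identities below are therefore justified by reflection and Friedrichs' commutator lemma.

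Hölder's and Sobolev's inequalities give $\|G_l\|\|\nabla_hq\|\lesssim\Theta$. This handles $l=1,2$.

For $l=3$, separate the terms in which $\sigma$ carries no horizontal derivative:
$$G_3=\partial_3a_3\,\partial_3\sigma+q\operatorname{div}_hB-3\partial_3u_3\,\partial_3q+G'.$$
Here $B=3\partial_3u_h-\nabla_hu_3$, so that $\operatorname{div}_hB=a_3-2\partial_3^2u_3$, and
$$|G'|\lesssim|\nabla^3u||\nabla_h\sigma|+|\nabla^2u||\nabla\nabla_h\sigma|+|\nabla u||\nabla^2\nabla_h\sigma|.$$
Since $D_tn=-n\partial_3u_3-\kappa^{-1}\partial_3u_h\cdot\nabla_h\sigma$, the weight $n^{-3}$ cancels the term $-3\partial_3u_3\,\partial_3q$:
$$D_t(n^{-3}\partial_3q)=\kappa n^{-2}\partial_3a_3+n^{-3}q\operatorname{div}_hB+G'',$$
$$G''=n^{-3}G'+3\kappa^{-1}n^{-4}(\partial_3u_h\cdot\nabla_h\sigma)\partial_3q.$$
Because $\|\sigma\|_3\lesssim\kappa$, we have $\|G''\|\|\partial_3q\|\lesssim\Theta$.

Multiply by $n^{-3}\partial_3q$, integrate, and subtract $\kappa\int\partial_3a_3\,\partial_3q$. Two integrals of the form $\int m\operatorname{div}_hb\,\partial_3q$ remain, with
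$$(m,b)=\big(\kappa(1-n^{-5}),a_h\big)\quad\text{and}\quad(m,b)=(n^{-6}q,B).$$
In both cases $mb\in H^1$. Since $q\in H^1_0$,
$$\int m\operatorname{div}_hb\,\partial_3q=\int\partial_3(mb)\cdot\nabla_hq-\int(b\cdot\nabla_hm)\partial_3q.\tag{4.1}$$
For the first pair,
$$\|m\|_{L^\infty}\lesssim\|\nabla\sigma\|_{L^\infty},\qquad \|\partial_3m\|_{L^6}\lesssim\|\sigma\|_3,\qquad \|\nabla_hm\|_{L^6}\lesssim\|\nabla_hq\|.$$
For the second, using $\|\sigma\|_3\lesssim\kappa$ again,
$$\|m\|_{L^6}+\|\partial_3m\|\lesssim\|\sigma\|_3,\qquad \|\nabla_hm\|\lesssim\|\nabla_hq\|.$$
In each case Hölder's inequality bounds (4.1) by $C\Theta$. $\square$

## 5. Proof of Theorem 1

Let $\gamma=3\theta<1/2$. For a strong solution on $[0,T]$, put
$$R=Y+S+\varepsilon^{-1}Z+\varepsilon^2X.$$
We shall find $\eta\in(0,\eta_0]$ and $C_*\ge1$, independent of $T$ and $\kappa$, such that
$$\varepsilon^\gamma R\le\eta\quad\Longrightarrow\quad R\le C_*M.\tag{5.1}$$
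Assume $\varepsilon^\gamma R\le\eta\le\eta_0$. Then $X/\kappa\le\varepsilon R\le\eta_0$, so (2.7) and Lemma 7 apply. Set
$$N=(M^2+\varepsilon^\gamma R^3)^{1/2}.$$
Note that $\varepsilon^{1/2}R^2\le N\lesssim R$.

### Step 1. Nonlinear terms and time derivatives

The definitions, interpolation and (2.4) give
$$
\begin{gathered}
\|U\|_{L^\infty H^j}+\|\nabla u\|_{L^2H^j}\lesssim\varepsilon^{-j}R\quad(j=0,1,2),\\
\|\nabla_hU\|_{L^2H^1}+\|g\|_{L^\infty H^1\cap L^2H^2}\lesssim Y+S,\\
\|g\|_{L^2H^1}\lesssim\varepsilon R,\qquad \|g\|_{L^2L^\infty}\lesssim\varepsilon^{1/2}R,\qquad \|\sigma\|_{L^\infty L^\infty}\lesssim\varepsilon^{-1/2}R,
\end{gathered}\tag{5.2}
$$
and
$$
\|U\|_{L^\infty L^\infty}+\|\nabla U\|_{L^\infty L^3}+\|\nabla u\|_{L^2L^\infty}+\|\nabla^2u\|_{L^2L^3}\lesssim Y^{1/4}X^{3/4}\le\varepsilon^{-3/2}R.\tag{5.3}
$$
Define $f=-u\cdot\nabla\sigma$ and
$$K=q\nabla\sigma-\tfrac12\nabla(\partial_3\sigma)^2=\big(q\nabla_h\sigma-\partial_3\sigma\nabla_h\partial_3\sigma,\ \partial_3\sigma\Delta_h\sigma\big).$$
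Let $Q=(u\cdot\nabla u,K,\nabla f)$. Every component of $Q$ is a linear combination of products of the forms $U\nabla_hU$ and $g\nabla U$. By (2.5) with $\alpha=1/2$,
$$\|U\nabla_hU\|_{L^2L^2}\lesssim Y\|\nabla_hU\|_{L^2H^1}\lesssim R^2,$$
$$\|g\nabla U\|_{L^2L^2}^2\lesssim\|\nabla U\|_{L^\infty L^2}\|\nabla_h\nabla U\|_{L^2L^2}\|g\|_{L^2H^1}\|g\|_{L^\infty H^1}\lesssim R^4.$$
Moreover,
$$|\nabla Q|\lesssim|U||\nabla\nabla_hU|+|\nabla U||\nabla_hU|+|g||\nabla^2U|.$$
With
$$\Xi:=Y^{1/4}X^{3/4}(Y+S)+X\|g\|_{L^2L^\infty},$$
we therefore have
$$\|Q\|_{L^2L^2}\lesssim R^2,\qquad \|Q\|_{L^2H^1}\lesssim\Xi\lesssim\varepsilon^{-3/2}R^2,\qquad \int_0^T\Theta\,dt\lesssim X\Xi.\tag{5.4}$$

The momentum equation reads
$$\rho u_t+\nabla p+\mu a+\kappa qe_3=-\rho u\cdot\nabla u-K.\tag{5.5}$$
Since $qe_3=\nabla\partial_3\sigma-\mathsf T\sigma$, testing with $u_t$ gives
$$\|u_t\|\lesssim\kappa\|\nabla g\|+\|a\|+\|Q\|.\tag{5.6}$$
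Taking the curl of (5.5) and using (2.1) gives
$$\|\nabla u_t\|\lesssim\|u_t\|+\|\nabla a\|+\kappa\|\nabla_hq\|+\|Q\|_1.$$
As $R\le\varepsilon^{-1/2}$, it follows that
$$\|u_t\|_{L^2L^2}\lesssim\varepsilon^{-2}R,\qquad \|u_t\|_{L^2H^1}\lesssim\varepsilon^{-3}R.\tag{5.7}$$

Now write (1.1) as
$$\sigma_t+\kappa u_3=f,\qquad \bar\rho u_t+\nabla p+\mu a+\kappa qe_3=F,\tag{5.8}$$
where
$$F=F_0-\bar\rho u\cdot\nabla u-K,\qquad F_0=-\kappa^{-1}\sigma(u_t+u\cdot\nabla u).$$
From (5.2)–(5.4) and (5.7), for $j=0,1$,
$$\|F_0\|_{L^2H^j}\lesssim\varepsilon^{1/2-j}R^2,\qquad \|(F,\nabla f)\|_{L^2H^j}\lesssim\varepsilon^{-3j/2}R^2.\tag{5.9}$$

### Step 2. The estimate of $Y$

Apply $\partial_i$, $i=1,2$, to (1.1), and test with $-\partial_iq$ and $\partial_iu$. The terms containing the factor $\kappa$ cancel, and we obtain
$$
\frac12\frac d{dt}\int\big(\bar\rho|\nabla_hu|^2+|\nabla\nabla_h\sigma|^2\big)+\mu\|\nabla\nabla_hu\|^2=-\int F_0\cdot\Delta_hu+I,
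$$
where
$$
I=\sum_{i=1}^2\int\Big(\tfrac12u_3|\partial_iu|^2-\bar\rho\,\partial_iu_j\,\partial_ju_l\,\partial_iu_l-(\partial_ju\cdot\nabla\partial_i\sigma)\partial_j\partial_i\sigma-q\,\partial_iu\cdot\nabla\partial_i\sigma\Big).
$$
Here we integrated by parts using $u\cdot\nabla\partial_i\sigma\in H^1_0$.

In the second term, every summand with $j=3$ or $l=3$ contains $\partial_iu_3$. For the other summands, apply the Cayley–Hamilton theorem to the $2\times2$ matrix $B=\nabla_hu_h$:
$$\sum_{i,j,l\le2}B_{ij}B_{jl}B_{il}=(\operatorname{tr}B)(|B|^2-\det B),\qquad \operatorname{tr}B=-\partial_3u_3.$$
Thus
$$|I|\lesssim\int(|g|+|\nabla g|)|\nabla U||\nabla_hU|.$$
Choose $\alpha$ by $\gamma=1/2-2\alpha$. By (2.5),
$$|I|\lesssim\|\nabla U\|^\alpha\|\nabla_h\nabla U\|^{1-\alpha}\|g\|_1^{1/2-\alpha}\|g\|_2^{1/2+\alpha}\|\nabla_hU\|.$$
Put $\|\nabla U\|^\alpha\|\nabla_hU\|^{1-\alpha}$ in $L^\infty_t$. The remaining norms belong to $L^2_t$, and their exponents sum to $2$. Hence (5.2) gives
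$$\int_0^T|I|\,dt\lesssim\varepsilon^{-\alpha}\varepsilon^{1/2-\alpha}R^3=\varepsilon^\gamma R^3.$$
By (5.9), the term containing $F_0$ contributes $O(\varepsilon^{1/2}R^3)$. Together with (2.6), this proves
$$Y\lesssim N,\qquad \varepsilon\|a\|_{L^2L^2}\lesssim\varepsilon(YX)^{1/2}\lesssim(NR)^{1/2}.\tag{5.10}$$

### Step 3. The estimate of $Z$

Apply Proposition 6 to (5.8) with $G=F-\mu a$. By (5.9) and (5.10),
$$\varepsilon^{-1}\Big(Z+\big\||D_h|^{1/2}w\big\|_{L^2L^2}\Big)\lesssim(NR)^{1/2}.\tag{5.11}$$
Returning to (5.6), we also get
$$\varepsilon^2\|u_t\|_{L^2L^2}\lesssim(NR)^{1/2}.\tag{5.12}$$

### Step 4. The estimate of $X$

The curl of the momentum equation in (5.8) is
$$\operatorname{curl}(\bar\rho u_t)+\mu\operatorname{curl}a+\kappa\operatorname{curl}(qe_3)=\operatorname{curl}F.\tag{5.13}$$
Test this with $\operatorname{curl}a$. By (2.1) and (2.2),
$$
\frac12\frac d{dt}\int\bar\rho|a|^2+\mu\|\nabla a\|^2+\kappa\int\nabla q\cdot\nabla a_3
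=\int(\partial_3u_t\cdot a-u_t\cdot\partial_3a+\operatorname{curl}F\cdot\operatorname{curl}a).
$$
Combining this with Lemma 7, (2.6) and (5.4) gives
$$
X^2\lesssim\|U^0\|_2^2+\|\nabla u_t\|_{L^2L^2}\|a\|_{L^2L^2}+X\big(\|u_t\|_{L^2L^2}+\|F\|_{L^2H^1}+\Xi\big).\tag{5.14}
$$
Multiply by $\varepsilon^4$ and use (5.4), (5.7), (5.9), (5.10) and (5.12):
$$(\varepsilon^2X)^2\lesssim M^2+R(NR)^{1/2}+\varepsilon^{1/2}R^3\lesssim N^{1/2}R^{3/2}.\tag{5.15}$$

### Step 5. The estimate of $S$

For $b\in\mathcal H^1$, since $q\in H^1_0$,
$$\int\operatorname{curl}(\bar\rho b)\cdot\operatorname{curl}(qe_3)=\int\nabla_hq\cdot\big(\bar\rho\nabla_hb_3-\partial_3(\bar\rho b_h)\big)=\int\bar\rho\nabla b_3\cdot\nabla q.$$
Testing (5.13) with $\operatorname{curl}(qe_3)$ therefore gives
$$
\kappa\|\nabla_hq\|^2=-\frac d{dt}\int\bar\rho\nabla u_3\cdot\nabla q-\int\operatorname{div}(\bar\rho\nabla u_3)\,q_t+\int\operatorname{curl}(F-\mu a)\cdot\operatorname{curl}(qe_3).
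$$
Here $q_t=-\kappa\Delta u_3+\Delta f$ and $\|u_3\|_{L^\infty H^1\cap L^2H^2}\lesssim Y$. Thus
$$\kappa S^2\lesssim\kappa Y^2+(Y+S)(X+\varepsilon^{-3/2}R^2),$$
and so
$$S\lesssim N+\varepsilon^3X.\tag{5.16}$$

### Step 6. Conclusion

Estimates (5.10), (5.11), (5.15) and (5.16) give $R\lesssim N^{1/4}R^{3/4}$. Hence
$$R^2\lesssim N^2\le M^2+\eta R^2.$$
For small $\eta$, this proves (5.1).

Take $c\le\eta/(2C_*)$. Then $\rho^0\ge1/2$, so Lemma 4 gives a maximal solution. The quantity $R$ is continuous in $T$, and $R|_{T=0}\le M$. By (5.1) and continuity, $R\le C_*M$ throughout the lifespan. Thus $\|U\|_2$ stays bounded and $\rho\ge1/2$. Lemma 4 shows that the solution is global. $\square$

We record one consequence. Applying $\Pi$ to (5.8) gives $\bar\rho v_t-\mu\Delta v=\Pi F$. Testing with $v_t$ and using (5.9), we obtain
$$\|\nabla v\|_{L^\infty L^2}+\|(v_t,\Delta v)\|_{L^2L^2}\lesssim\|\nabla u^0\|+M^2.\tag{5.17}$$

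## 6. Proof of Theorem 2

Fix $\theta=1/7$ and take $\kappa$ large enough for Theorem 1. In this section constants may depend on $M_0$. All estimates of Section 5 hold with $R\lesssim1$.

### Part (a)

The field $v$ satisfies
$$\bar\rho v_t+\Pi(\bar\rho v\cdot\nabla v)-\mu\Delta v=\Pi E,\qquad E=F_0-q\nabla\sigma-\bar\rho(u\cdot\nabla u-v\cdot\nabla v).\tag{6.1}$$
Write $[\varphi]=\|\varphi\|_{L^\infty L^2}+\|\nabla\varphi\|_{L^2L^2}$. We claim that
$$\int_0^\infty\Big|\int E\cdot\varphi\Big|\,dt\lesssim\varepsilon[\varphi]\qquad\text{whenever }\varphi=\Pi\varphi.\tag{6.2}$$

First,
$$-\int q\nabla\sigma\cdot\varphi=\int\partial_j\sigma\,\partial_j\varphi_h\cdot\nabla_h\sigma.$$
Next,
$$(u\cdot\nabla u-v\cdot\nabla v)_h=u_h\cdot\nabla_hw_h+w_h\cdot\nabla_hv_h+u_3\partial_3u_h.$$
Integrating the last two terms by parts and using (2.3), we find
$$
\begin{aligned}
\Big|\int E\cdot\varphi\Big|\lesssim{}&\big(\|g\|_1+\kappa^{-1}\|u_t+u\cdot\nabla u\|\big)\,\big\||(u,v,\sigma)||\varphi|\big\|\\
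&+\big\||U||g|+|w||v|\big\|\,\|\nabla\varphi\|.
\end{aligned}
$$
The first factor on the right is $O(\varepsilon)$ in $L^2_t$, by (5.2), (5.4) and (5.7). For $b\in\{u,v,\sigma\}$, the first line of (2.5) with $\alpha=1/2$ gives
$$\int_0^\infty\big\||b||\varphi|\big\|^2dt\lesssim\int_0^\infty\|b\|\|\nabla_hb\|\|\nabla_h\varphi\|\|\varphi\|_1\,dt\lesssim[\varphi]^2,$$
because $b$ is bounded in $L^\infty L^2$ and $\nabla_hb$ is bounded in $L^\infty L^2\cap L^2L^2$. The same inequality, with (5.11) and (5.17), gives
$$\big\||U||g|+|w||v|\big\|_{L^2L^2}\lesssim Y\|g\|_{L^2H^1}+\big\||D_h|^{1/2}w\big\|_{L^2L^2}\|v\|_{L^\infty H^1}\lesssim\varepsilon.$$
This proves (6.2).

Let $v,v'$ correspond to $\kappa,\kappa'$, and set $\varphi=v-v'$. Since $\operatorname{div}(\bar\rho v)=0$,
$$\frac12\frac d{dt}\int\bar\rho|\varphi|^2+\mu\|\nabla\varphi\|^2=-\int\bar\rho(\varphi_h\cdot\nabla_hv')\cdot\varphi+\int(E-E')\cdot\varphi.$$
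Ladyzhenskaya's inequality on horizontal planes bounds the first term on the right by $C\|\nabla_hv'\|_1\|\varphi\|\|\nabla_h\varphi\|$. Since $\|\nabla_hv'\|_{L^2H^1}\lesssim1$, Gronwall's inequality and (6.2) give
$$[v-v']\lesssim\|v(0)-v'(0)\|+\varepsilon+\varepsilon'.\tag{6.3}$$

Thus $v$ converges in the norm $[\cdot]$ to a field $\bar v$. The limit has initial value $\bar v^0$, and it inherits the bounds (5.17) and the boundary condition. The products $v\cdot\nabla v$ converge in $L^2L^1$ and are bounded in $L^2L^2$. By (6.1) and (6.2), $\bar v$ solves (1.2). The difference estimate with $E=E'=0$ proves uniqueness.

Letting $\kappa'\to\infty$ in (6.3), and using $\|\nabla_hW\|_{L^2L^2}=Z\lesssim\varepsilon$, proves (a).

### Part (b)

Subtract from (2.6) the energy identity obtained by testing (6.1) with $v$. Use the orthogonality of $v$ and $w$, estimate (6.2), and $|\rho-\bar\rho|\lesssim\varepsilon^{5/2}$. This gives
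$$\mathcal W(t)+\mu\int_s^t\|\nabla w\|^2dt'=\mathcal W(s)+O(\varepsilon),\qquad 0\le s\le t,\tag{6.4}$$
uniformly in $s$ and $t$.

Let $P_\delta$ be the projection onto horizontal frequencies $|\xi|\le\delta$. Test (5.8) with $-P_\delta q$ and $P_\delta w$. The singular terms cancel, and (5.9) gives
$$\|P_\delta W(t)\|\lesssim\|P_\delta W^0_\kappa\|+t^{1/2}.\tag{6.5}$$
On the other hand,
$$\|(1-P_\delta)W\|_{L^2L^2}\le\delta^{-1}Z\lesssim\varepsilon/\delta.$$
Averaging (6.4) over $s\in(0,A\varepsilon^2)$ therefore yields
$$\sup_{t\ge A\varepsilon^2}\mathcal W(t)\lesssim\frac1{A\delta^2}+\|P_\delta W^0_\kappa\|^2+A\varepsilon^2+\varepsilon.$$
Take $\delta=A^{-1/4}$, let $\kappa\to\infty$, and then let $A\to\infty$. The right-hand side tends to zero. Part (a) and (6.4) with $s=0$ now give (b).

### Part (c)

By (b), we can fix $A$ so that, with $I=(0,A\varepsilon^2)$ and $\kappa$ large,
$$\mu\int_I\|\nabla w\|^2dt\ge\mathcal W^0/2.\tag{6.6}$$
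Below, $c_1,c_2>0$ are independent of $\kappa$.

Since $\|\nabla u\|\ge\|\nabla w\|$, (6.6) gives $\sup_I\|\nabla u\|\ge c_1\varepsilon^{-1}$. The inequality $\|\nabla u\|^2\le\|u\|\|a\|$ then gives the $H^2$ lower bound.

Next, $\|\nabla w\|^2\le\|w\|\|a\|$ and $\|a\|_{L^2L^2}\lesssim\varepsilon^{-1}$. Hence (6.6) implies
$$\|w\|_{L^2(I;L^2)}\ge c_2\varepsilon.$$
By (6.5), for a small fixed $\delta$ and all large $\kappa$, we have $\|P_\delta w\|_{L^2(I;L^2)}\le c_2\varepsilon/2$. Orthogonality then gives
$$\|\nabla_h(u-\bar v)\|_{L^2L^2}\ge\|\nabla_hw\|_{L^2L^2}\ge c_2\delta\varepsilon/2.$$

Finally, (6.4) and $\|\nabla w\|_{L^\infty L^2}\lesssim\varepsilon^{-1}$ give
$$\mathcal W(t)\ge\mathcal W(0)-C\varepsilon-Ct\varepsilon^{-2}.$$
This proves the last assertion. $\square$

## 7. Proof of Theorem 3

Work on a finite interval $[0,T]$. Set $m=M_1+M_1^5$ and
$$J=\|U_t\|_{L^\infty L^2}+\|u_t\|_{L^2H^1},\qquad D=\|q_t\|_{L^2L^2},\qquad \Gamma=\kappa\|g\|_{L^2H^2}.$$
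Theorem 1 gives $R\lesssim M_1$ and $X/\kappa\lesssim c$, with constants independent of $c$. Each term of $f$ is a product of a component of $g$ and one of $U$. Hence
$$\|f\|_{L^2H^2}\lesssim c\Gamma,\qquad \Xi\lesssim M_1^{5/4}X^{3/4}+c\Gamma,\qquad \|F\|_{L^2H^1}\lesssim J+\Xi.$$
By (5.14) and Young's inequality, $X+\Xi\lesssim m+J+c\Gamma$. The identity $\kappa\Delta u_3=\Delta f-q_t$ and (5.13) give $\Gamma\lesssim D+J+X+\Xi$. For small $c$, therefore,
$$X+\Gamma\lesssim m+J+D.\tag{7.1}$$

Differentiate the weak momentum equation in time. For $\psi\in\mathcal H^1$,
$$\langle(\rho u_t)_t,\psi\rangle+\mu\int\nabla u_t:\nabla\psi+\kappa\int q_t\psi_3=\mathcal N(\psi),\tag{7.2}$$
where
$$\mathcal N(\psi)=\int(\nabla\sigma\otimes\nabla\sigma)_t:\nabla\psi+\int(u\otimes u)_t:\nabla(\rho\psi)-\int\rho_t(u\cdot\nabla u)\cdot\psi.$$
We have $|\rho_t|=|-u_3+f/\kappa|\lesssim|g|$. With
$$\nu(t)=\big\||U||U_t|\big\|+\|g\|_1\|Q\|,$$
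it follows that
$$|\mathcal N(\psi)|\lesssim\nu\|\psi\|_1,\qquad \|f_t\|+\|\rho_tu_t\|\lesssim\nu.$$
Equation (7.2) holds in $L^2(0,T;(\mathcal H^1)')$, so the tests below are justified by mollification in time. The equations give $U_t\in C([0,T];L^2)$ and, by (5.6), $\|U_t(0)\|\lesssim m$.

Take $\psi=u_t$, and add $\sigma_{tt}+\kappa\partial_tu_3=f_t$ tested with $-q_t$:
$$\frac12\frac d{dt}\int(\rho|u_t|^2+|\nabla\sigma_t|^2)+\mu\|\nabla u_t\|^2=\mathcal N(u_t)-\frac12\int\rho_t|u_t|^2-\int f_tq_t.$$
By (2.3) and (5.17), $\|u_t\|_{L^2L^2}\lesssim m+\|\nabla u_t\|_{L^2L^2}$. Thus
$$J^2\lesssim m^2+\|\nu\|_{L^2}(J+D).\tag{7.3}$$

Next take $\psi=a$ and use $\kappa a_3=q_t-\Delta f$:
$$\frac d{dt}\Big(\frac\mu2\|a\|^2+\int\rho u_t\cdot a\Big)+\|q_t\|^2=\int q_t\Delta f+\int\nabla(\rho u_t):\nabla u_t+\mathcal N(a).$$
Therefore
$$D^2\lesssim m^2+J^2+c^2\Gamma^2+\|\nu\|_{L^2}X.\tag{7.4}$$
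For small $c$, (7.1), (7.3) and (7.4) imply $J+D\lesssim m+\|\nu\|_{L^2}$.

The second term of $\nu$ has $L^2_t$ norm $O(M_1^3)$. For the first, (2.5) with $\alpha=1/4$ and Young's inequality give, for any $\delta>0$,
$$\big\||U||U_t|\big\|^2\le\delta\|U_t\|_1^2+C_\delta\|U\|^2\|\nabla_hU\|^6\|U_t\|^2.$$
Since $\|U_t\|_{L^2H^1}\lesssim J+D$, choosing $\delta$ small yields
$$(J+D)^2\lesssim m^2+\int_0^T\|U\|^2\|\nabla_hU\|^6\|U_t\|^2dt.$$
By Theorem 1, $\int_0^\infty\|U\|^2\|\nabla_hU\|^6dt\lesssim M_1^8$. Gronwall's inequality and (7.1) now give, uniformly in $T$,
$$J+D+X+\Gamma\lesssim M_1e^{CM_1^8}.$$

Finally, test (5.5) with $\mathsf T\sigma$, whose norm equals $\|\nabla\nabla_h\sigma\|$, and use the transport equation. This gives
$$\kappa\|\nabla g\|\lesssim\|U_t\|+\|a\|+\|Q\|\lesssim J+X+X^2.$$
Enlarging $C$ completes the proof. $\square$

## 8. Proof of Lemma 4

Here constants may depend on $\kappa$ and on the bound for $\|U^0\|_2$. For $T\le1$, let $\mathcal B$ be the ball of radius $R_0$ in $L^\infty\mathcal H^2\cap L^2H^3$. It is complete for the metric of $L^\infty L^2\cap L^2H^1$.

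**The iteration map.** Given $b\in\mathcal B$, solve
$$\sigma_t+b\cdot\nabla\sigma=-\kappa b_3,\qquad \sigma(0)=\sigma^0,$$
after reflection. The usual $H^3$ transport estimate gives $\sigma\in C([0,T];H^3)$ with norm at most $C(R_0)$. Oddness is preserved, so $\sigma(t)\in\Sigma$. In $\Omega$, the density $\rho=\bar\rho+\sigma/\kappa$ is transported by $b$. It keeps its initial bounds, and $|\nabla\rho|+|\rho_t|\le C(R_0)$.

Next solve
$$\rho u_t+\nabla p-\mu\Delta u=G:=-\rho b\cdot\nabla b-q(\kappa e_3+\nabla\sigma),\qquad u(0)=u^0.$$
Here $\|G\|_{L^\infty H^1}\le C(R_0)$ and $G_3|_{\partial\Omega}=0$. Project this equation onto the spectral subspaces $\mathbf 1_{[0,j]}(-\Delta)\mathcal H^0$. Since $\rho\ge1/2$, each projected problem is a linear ordinary differential equation in a Hilbert space.

Testing with $u_t$ and $-\Delta u_t$ gives, uniformly in $j$,
$$\|u_t\|\le C(R_0)(1+\|a\|),\qquad \|\nabla u_t\|\le C(R_0)(1+\|a\|_1).$$
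Testing with $u$ and $\Delta^2u$, and using (2.2), then gives
$$\frac d{dt}\int\rho(|u|^2+|a|^2)+\mu\|\nabla a\|^2\le C(R_0)(1+\|u\|_2^2).$$
Passing to the weak limit yields a solution, unique by the $L^2$ energy estimate. It satisfies $u_t\in L^\infty L^2\cap L^2H^1$ and
$$\|u\|^2_{L^\infty H^2\cap L^2H^3}\le C_0e^{C(R_0)T}\big(\|u^0\|_2^2+C(R_0)T\big),$$
where $C_0$ is independent of $R_0$. Also $u\in C([0,T];\mathcal H^2)$, since $u\in L^2\mathcal H^3$ and $u_t\in L^2\mathcal H^1$. Choosing $R_0$ large and then $T$ small, the map $b\mapsto u$ preserves $\mathcal B$.

**Contraction.** Let $\delta$ denote differences for two inputs $b^1,b^2$. The equation
$$(\partial_t+b^1\cdot\nabla)\delta\sigma=-\delta b\cdot(\kappa e_3+\nabla\sigma^2)$$
gives $\|\delta\sigma\|_{L^\infty H^1}\le C(R_0)\|\delta b\|_{L^1H^1}$. The velocity difference satisfies
$$\rho^1\delta u_t+\nabla\delta p-\mu\Delta\delta u=\delta G-\delta\rho\,u^2_t.$$
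For $\psi\in\mathcal H^1$,
$$\Big|\int(\delta G-\delta\rho\,u_t^2)\cdot\psi\Big|\le C(R_0)(\|\delta b\|+\|\delta\sigma\|_1)\|\psi\|_1.$$
Indeed, integrate by parts once in the terms containing $\nabla\delta b$ or $\Delta\delta\sigma$, and use Hölder's inequality in the others. No boundary terms appear, because $b^i_3$ and $(\kappa e_3+\nabla\sigma^i)\cdot\psi$ vanish on $\partial\Omega$.

The energy estimate now yields
$$\|\delta u\|_{L^\infty L^2\cap L^2H^1}\le C(R_0)T^{1/2}\|\delta b\|_{L^\infty L^2\cap L^2H^1}.$$
For small $T$ the map is a contraction, and its fixed point is a strong solution. The same estimate applied to two strong solutions proves uniqueness. $\square$

## References

1. F. Jiang, P. Li, J. Wang, *Asymptotical behavior of global solutions of the Navier–Stokes–Korteweg equations with respect to capillarity number at infinity*, arXiv:2501.18902.
2. F. Jiang, Y. Zhang, Z. Zhang, *On the inhibition of Rayleigh–Taylor instability by capillarity in the Navier–Stokes–Korteweg model*, arXiv:2402.07201.
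3. F. Lin, P. Zhang, *Global small solutions to an MHD-type system: the three-dimensional case*, Comm. Pure Appl. Math. 67 (2014).
4. F. Lin, T. Zhang, *Global small solutions to a complex fluid model in 3D*, arXiv:1403.1085.
5. T. Zhang, *Global solutions to the 2D viscous, non-resistive MHD system with large background magnetic field*, J. Differential Equations 260 (2016).
6. F. Charve, *New asymptotics for strong solutions of the strongly stratified Boussinesq system without rotation and for large ill-prepared initial data*, arXiv:2402.11967.
7. Z. Song, *Global dynamics of large solution for the compressible Navier–Stokes–Korteweg equations*, arXiv:2404.08918.
8. J. Heyvaerts, E. R. Priest, *Coronal heating by phase-mixed shear Alfvén waves*, Astron. Astrophys. 117 (1983).
9. S. Ren, W. Zhao, *Linear damping of Alfvén waves by phase mixing*, SIAM J. Math. Anal. 49 (2017).
10. *Enhanced dissipation of the sheared magnetic field for the two-dimensional MHD equations*, arXiv:2612.10426.
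11. N. Burq, M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004).
12. I. Kukavica, M. Ziane, *One component regularity for the Navier–Stokes equations*, Nonlinearity 19 (2006).
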